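\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Smoothness of thin free boundaries]{A short proof of the smoothness of thin one-phase free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva and Savin that $C^{2,\alpha}$ free boundaries in the thin one-phase problem are $C^\infty$. It rests on an explicit change of variables and Caccioppoli's inequality, and it only requires the free boundary to be $C^{1,\alpha}$.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the higher regularity of the free boundary in the {\it thin one-phase} problem. A solution of this problem is a continuous function $u\ge 0$ in $B_1\subset\R^{n+1}$ whose zero set lies in the hyperplane $\{x_{n+1}=0\}$, and for which
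\begin{equation}\label{fb}
\begin{cases}
\Delta u=0 & \text{in $\{u>0\}$,}\\[2pt]
\displaystyle\lim_{t\to0^+} t^{-1/2}\,u(Z+t\nu(Z))=1 & \text{for all $Z\in\Gamma:=\p_{\R^n}\{u=0\}$.}
\end{cases}
\end{equation}
Here $\nu$ is the unit normal to $\Gamma$ within the hyperplane, pointing towards $\{u>0\}$. The free boundary $\Gamma$ has codimension two. The model solution is $U(x_n,x_{n+1})$, where
$$U(t,y):=\operatorname{Re}\sqrt{t+iy}.$$

The problem was introduced by Caffarelli, Roquejoffre and Sire \cite{CRS}. Flat free boundaries were shown to be $C^{1,\alpha}$ by De Silva and Roquejoffre \cite{DR}, and $C^{2,\alpha}$ by De Silva and Savin \cite{DS1}. The main theorem of \cite{DS2} asserts that $C^{2,\alpha}$ free boundaries are smooth. We prove it in the following form.

\begin{thm}\label{main}
Let $u$ be a solution of \eqref{fb}. If $\Gamma\in C^{1,\alpha}$ for some $\alpha\in(0,1)$, and in particular if $\Gamma\in C^{2,\alpha}$, then $\Gamma\in C^\infty$.
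\end{thm}

Only the proof is new, since the $C^{1,\alpha}$ case can also be obtained by combining \cite{DS1} and \cite{DS2}. The earlier proofs known to us all study the quotient $u_i/u_n$, which solves a degenerate linear Neumann problem with coefficients that depend on $\Gamma$. In \cite{DS2} this is done through two Schauder theories of arbitrary order in slit domains, one for the Dirichlet and one for the Neumann problem. Lyu \cite{L} extended that method to all powers of the Laplacian. Barrios, Ros-Oton and Weidner \cite{BRW} treat general nonlocal operators, using new integration by parts formulas, a weighted De Giorgi iteration, a Liouville theorem and boundary H\"older estimates for tangential increments. The proof below needs none of these tools. Apart from textbook facts, it uses only the classical boundary Harnack inequality, and it uses it once.

To explain the idea, consider first the classical Bernoulli problem in $\R^n$,
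$$\Delta u=0\quad\text{in $\{u>0\}$},\qquad |\nabla u|=1\quad\text{on $\p\{u>0\}$}.$$
The hodograph transform of Kinderlehrer and Nirenberg \cite{KN} takes $t=u$ as a coordinate and $x_n=v(x',t)$ as the unknown. The two conditions on $u$ then become the single weak equation
\begin{equation}\label{eq}
\dv\big(\omega\,A(\nabla v)\big)=0,\qquad A(p):=\nabla_p\,\frac{1+|p|^2}{2p_n},
\end{equation}
with $\omega=\chi_{\{t>0\}}$, and the free boundary is the graph of $v(\cdot,0)$.

In the thin problem we define the new coordinate $t$ by $u=U(t,x_{n+1})$. This is the domain variation of \cite{DR}, where it serves to linearize \eqref{fb} around $U$. We make two observations. The first is that no linearization is needed: $t$ is an explicit $C^{1,\gamma}$ function, and \eqref{fb} turns exactly into \eqref{eq}, now in a full ball and with $\omega=U_t^2$. The free boundary no longer appears in the coefficients.

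The weight $U_t^2$ blows up at the edge of the slit and vanishes on the slit, but it does not depend on $x'$. The second observation is that regularity in $x'$, which is all we need, holds for {\it any} weight with this property. Indeed, if some finite difference of $\nabla v$ with step $h$ has size $h^s$ in $L^2(\omega)$, then by Caccioppoli's inequality a difference of much higher order has size $h^{s+\gamma}$. Since the goal is $C^\infty$, the order of the difference is irrelevant, and this freedom makes the nonlinear terms easy to estimate.

Related changes of variables have been used in other problems. Koch, Petrosyan and Shi \cite{KPS} and Koch, R\"uland and Shi \cite{KRS} apply a hodograph--Legendre transform to thin obstacle problems. Carducci and Tortone \cite{CT} reduce the Alt--Phillips problem to a degenerate quasilinear equation, for which they prove Schauder estimates. Our use of differences is a variant of Nirenberg's method \cite{N}, and Lemma \ref{chain} is an elementary analogue of Bony's paralinearization \cite{B}.

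The plan is the following. Section 2 fixes the notation. In Section 3 we state our two estimates, derive \eqref{eq} and deduce Theorem \ref{main}. The two estimates are proved in Sections 4 and 5. The Appendix contains the proof of a standard fact about finite differences.

\section{Notation and definitions}

\subsection{Notation}
We write $X=(x,y)=(x',x_n,y)$, with $y=x_{n+1}$ and $x'\in\R^{n-1}$, and we assume $n\ge2$. Balls in $\R^{n-1}$ are denoted by $B'_\rho$. The letters $c$, $C$ stand for positive constants which do not depend on the points or on the small scales under consideration.

Theorem \ref{main} is local. After a translation, a rotation in $x$ and a dilation $u\mapsto\lambda^{-1/2}u(\lambda X)$ we may assume that, in $B_1$,
$$\Gamma=\{x_n=g(x'),\ y=0\},\qquad \{u=0\}=\cP:=\{x_n\le g(x'),\ y=0\},$$
with $g(0)=0$, $\nabla g(0)=0$ and $\|g\|_{C^{1,\alpha}}\le1$. (The zero set cannot reduce to $\Gamma$, since $\Gamma$ is removable for bounded harmonic functions.) We may also assume that $u$ is even in $y$, because its even part solves \eqref{fb} with the same zero set. We have to show that $g$ is smooth near $0$.

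In polar coordinates $t+iy=re^{i\theta}$ we have
\begin{equation}\label{U}
U^2=\frac{r+t}{2},\qquad U_t=\frac{U}{2r},\qquad \omega:=U_t^2=\frac{1+\cos\theta}{8r}.
\end{equation}
We regard $\omega$ as a function of $Y=(x',t,y)$. It is locally integrable, and it is smooth outside $L:=\{t=y=0\}$.

\subsection{Tangential differences}
Let $e$ be one of the vectors $e_1,\dots,e_{n-1}$. For small $h>0$ set
$$Tf(Y):=f(Y+he),\qquad \delta f:=Tf-f.$$
These operators commute, and
\begin{equation}\label{leib}
\delta(f_1f_2)=\delta f_1\;Tf_2+f_1\,\delta f_2 .
\end{equation}

\begin{defn}
Let $B\subset\R^{n+1}$ be an open ball. For a function $f$ which depends on $h$, we write $f=O_\omega(h^s)$ if for each compact set $K\subset B$ there is a constant $C$ such that
$$\Big(\int_K|f|^2\,\omega\,dY\Big)^{1/2}\le Ch^s\qquad\text{for all small $h$.}$$
\end{defn}

Since $\omega$ does not depend on $x'$, this property is preserved by $T$ and by $\delta$. For the same reason, if $v\in C^1(B)$, the identity $\delta v=\int_0^h\p_ev(\cdot+\sigma e)\,d\sigma$ gives
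\begin{equation}\label{gain}
\delta^m\nabla v=O_\omega(h^s)\quad\Longrightarrow\quad \delta^kv=O_\omega(h^{s+1})\quad\text{for each $k>m$.}
\end{equation}

We will recognize smooth functions by the following well-known criterion, which is proved in the Appendix.

\begin{lem}\label{crit}
Let $g$ be continuous in a neighborhood of $\overline{B'_\rho}$. Suppose that for each $s\in\mathbb N$ and each $e\in\{e_1,\dots,e_{n-1}\}$ there are $k$ and $C$ such that $\|\delta^kg\|_{L^2(B'_\rho)}\le Ch^s$ for all small $h$. Then $g\in C^\infty(B'_\rho)$.
\end{lem}

\section{The thin one-phase problem}

Here we reduce Theorem \ref{main} to Theorems \ref{tau} and \ref{tang} below.

\subsection{The change of variables}
In $B_1\setminus\cP$ we define
\begin{equation}\label{deftau}
\tau:=u^2-\frac{y^2}{4u^2}.
\end{equation}
Then $\big(u+\frac{iy}{2u}\big)^2=\tau+iy$ and $u>0$, so that
\begin{equation}\label{uU}
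u=U(\tau,y).
\end{equation}
For the model solution $U(x_n,y)$, formula \eqref{deftau} gives $\tau=x_n$. In general $\tau$ behaves like the signed distance from $x$ to $\Gamma$.

\begin{thm}[First order estimate]\label{tau}
There is $\gamma\in(0,\alpha)$ such that $\tau$ extends to a $C^{1,\gamma}$ function in a neighborhood of $0$. The extension is smooth outside $\Gamma$, and
$$\tau=0,\qquad\nabla\tau=\nu\qquad\text{on $\Gamma$.}$$
\end{thm}

Since $\nabla\tau(0)=e_n$, the map
$$X\mapsto Y=(x',t,y):=(x',\tau(X),y)$$
is a $C^{1,\gamma}$ diffeomorphism near $0$. It takes $\Gamma$ to $L$ and is smooth outside $\Gamma$. We write its inverse as $x_n=v(Y)$, for $Y$ in a small ball $B$ centered at $0$. Thus
\begin{equation}\label{v}
v\in C^{1,\gamma}(B)\cap C^\infty(B\setminus L),\qquad \nabla v(0)=e_n,\qquad v(x',0,0)=g(x').
\end{equation}

\subsection{Equation for $v$}
The vector field $A(p)$ in \eqref{eq}, now with $p\in\R^{n+1}$, has components
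$$A_i(p)=\frac{p_i}{p_n}\quad(i\ne n),\qquad A_n(p)=1-\frac{1+|p|^2}{2p_n^2}.$$
It is smooth near $e_n$, and $DA(e_n)$ is the identity matrix.

\begin{lem}\label{weak}
The function $v$ is a weak solution of \eqref{eq} in $B$, that is,
\begin{equation}\label{w}
\int\omega\,A(\nabla v)\cdot\nabla\psi\,dY=0\qquad\text{for all $\psi\in C^1_c(B)$.}
\end{equation}
\end{lem}

\begin{proof}
Differentiating $v(x',\tau(X),y)=x_n$ we find $v_n\tau_n=1$, and $v_i=-v_n\tau_i$ for $i\ne n$. Hence, at corresponding points,
\begin{equation}\label{Atau}
A_i(\nabla v)=-\tau_i\quad(i\ne n),\qquad A_n(\nabla v)=\tfrac12\big(1-|\nabla\tau|^2\big).
\end{equation}
Let $y\ne0$. Since $\p_{Y_n}=\tau_n^{-1}\p_{X_n}$ and $\p_{Y_i}=\p_{X_i}-\tau_i\tau_n^{-1}\p_{X_n}$ for $i\neq n$, we get
$$\dv_YA(\nabla v)=\sum_{i\ne n}\Big(-\tau_{ii}+\frac{\tau_i\tau_{in}}{\tau_n}\Big)-\sum_{i=1}^{n+1}\frac{\tau_i\tau_{in}}{\tau_n}=-\Delta\tau .$$
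Using $\omega=U_t^2$, and then \eqref{uU} and $U_{yy}=-U_{tt}$, we obtain
$$\dv_Y\big(\omega A(\nabla v)\big)=-U_t\Big(U_t\,\Delta\tau+U_{tt}\big(|\nabla\tau|^2-1\big)+2U_{ty}\,\tau_y\Big)=-U_t\,\Delta u=0.$$
As $\omega$ and $v$ are smooth outside $L$, the equation holds in $B\setminus L$ by continuity.

It remains to see that there is no flux through $L$. On $\Gamma$ we have $|\nabla\tau|=1$ and $\tau_y=0$, so by \eqref{Atau} the $t$ and $y$ components of $A(\nabla v)$ vanish on $L$. We integrate by parts in $\{r>\varepsilon\}$. On the cylinder $B\cap\{r=\varepsilon\}$, which has area at most $C\varepsilon$, we have $\omega\le1/\varepsilon$ and the normal component of $A(\nabla v)$ is $O(\varepsilon^\gamma)$. The boundary term is therefore $O(\varepsilon^\gamma)$, and \eqref{w} follows as $\varepsilon\to0$.
\end{proof}

Our second estimate concerns solutions of \eqref{w}. Its proof works for any locally integrable weight $\omega\ge0$ which is independent of $x'$.

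\begin{thm}[Tangential estimate]\label{tang}
Let $A$ be a vector field which is smooth in a neighborhood of a closed ball $\mathcal K\subset\R^{n+1}$, with $DA(p)\xi\cdot\xi\ge c|\xi|^2$ for $p\in\mathcal K$ and $\xi\in\R^{n+1}$. Let $v\in C^{1,\gamma}(B)$, $0<\gamma<1$, be a solution of \eqref{w} with $\nabla v(B)\subset\mathcal K$. Then
\begin{equation}\label{j}
\delta^{\,j!}\,\nabla v=O_\omega(h^{j\gamma})\qquad\text{for every integer $j\ge1$.}
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{main}}
By \eqref{v} and Lemma \ref{weak}, after shrinking $B$ we can apply Theorem \ref{tang} with $\mathcal K$ a small ball around $e_n$. Given $j$, let $k=j!+1$ and $w=\delta^kv$. By \eqref{j} and \eqref{gain}, both $\nabla w$ and $w$ are $O_\omega(h^{j\gamma})$.

Fix $\rho>0$ such that $K:=\{|x'|\le\rho,\ r\le\rho\}\subset B$. On each ray issuing from $L$, the fundamental theorem of calculus gives
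$$w(x',0,0)^2\le C\int_0^\rho\big(w^2+|\nabla w|^2\big)(x',r\cos\theta,r\sin\theta)\,dr.$$
We multiply by $1+\cos\theta$ and integrate in $\theta$ and $x'$. By \eqref{U} we have $8\,\omega\,dt\,dy=(1+\cos\theta)\,dr\,d\theta$, and by \eqref{v} we have $w(x',0,0)=\delta^kg(x')$. Therefore
$$\int_{B'_\rho}|\delta^kg|^2\,dx'\le C\int_K\big(w^2+|\nabla w|^2\big)\,\omega\,dY\le Ch^{2j\gamma}.$$
Since $j$ is arbitrary, Lemma \ref{crit} shows that $g\in C^\infty(B'_\rho)$. \qed

\section{Harmonic functions in slit domains}

This section contains the proof of Theorem \ref{tau}. We use the boundary Harnack inequality in the following form.

\begin{thm}[Boundary Harnack inequality]\label{BH}
There are $\beta\in(0,\frac12]$, $c$ and $C$, depending only on $n$, with the following property. Let $Z\in\Gamma$ and $B_\rho(Z)\subset B_1$. Let $u_1,u_2\in C(B_\rho(Z))$ be positive and harmonic outside $\cP$, and zero on $\cP$. Then, for $\lambda\le c\rho$, the quotient $Q=u_1/u_2$ satisfies
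$$\Big|\frac{Q(X_1)}{Q(X_2)}-1\Big|\le C\Big(\frac\lambda\rho\Big)^\beta\qquad\text{for all $X_1,X_2\in\overline{B_\lambda(Z)}\setminus\cP$.}$$
\end{thm}

This is the classical theorem of \cite{CFMS,JK}, see also \cite{DS4}, and it only uses $|\nabla g|\le1$. Indeed, write $x_n-g(x')+iy=re^{i\theta}$ with $|\theta|<\pi$. The map $X\mapsto(x',re^{i\theta/2})$ opens the slit domain onto a half-space, and both this map and its inverse have bounded differentials. It therefore turns the Laplacian into a uniformly elliptic operator in divergence form.

\subsection{Expansion at the edge}
Expansions of the following type are known, with a better exponent, from \cite{DS3}. Any positive exponent suffices for us, and this allows a direct argument.

\begin{lem}\label{exp}
Let $\gamma:=\alpha\beta/(2+\alpha)$. If $Z\in\Gamma\cap B_{1/2}$ and $|X-Z|\le c$, then
$$\big|u(X)-U\big((X-Z)\cdot\nu(Z),\,y\big)\big|\le C|X-Z|^{\frac12+\gamma}.$$
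\end{lem}

\begin{proof}
Choose coordinates in which $Z=0$ and $\nu(Z)=e_n$, and write $U(X)$ for $U(x_n,y)$. Given a small $\lambda$, define $\rho$ by $\lambda=\rho^{1+\alpha/2}$. Since $\Gamma\in C^{1,\alpha}$, in $\overline{B_\rho}$ we have
$$\{x_n\le-\varepsilon,\ y=0\}\subset\cP\subset\{x_n\le\varepsilon,\ y=0\},\qquad\varepsilon:=C\rho^{1+\alpha}.$$
With these choices $(\lambda/\rho)^\beta=\lambda^\gamma$ and $(\varepsilon/\lambda)^{1/2}\le C\lambda^\gamma$.

Let $U^\pm:=U(x_n\pm\varepsilon,y)$. In $\overline{B_\rho}$ the function $U^-$ is subharmonic and vanishes on $\cP$, while $U^+\ge U^-$ is harmonic outside $\cP$. Let $H$ be the harmonic function in $B_\rho\setminus\cP$ with boundary values $U^-$. (This domain is regular for the Dirichlet problem; at the points of $\cP$, the function $u$ is a weak barrier.) Then $H$ is positive in $B_\rho\setminus\cP$, it vanishes on $\cP$, and $U^-\le H\le U^+$ by the maximum principle. Since $U^2$ is $1$-Lipschitz in $t$, we have $|U^\pm-U|\le\varepsilon^{1/2}$, hence
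$$|H-U|\le\varepsilon^{1/2}\le C\lambda^{\frac12+\gamma}.$$
Theorem \ref{BH}, applied to $u$ and $H$, now gives
\begin{equation}\label{ratio}
\frac{u(X)}{u(\lambda e_n)}=\big(1+O(\lambda^\gamma)\big)\frac{H(X)}{H(\lambda e_n)}=\lambda^{-1/2}\,U(X)+O(\lambda^\gamma)\qquad\text{for $|X|\le\lambda$.}
\end{equation}

Let $a(\lambda):=\lambda^{-1/2}u(\lambda e_n)$. Taking $X=\lambda e_n/2$ in \eqref{ratio} we find
$$a(\lambda/2)/a(\lambda)=1+O(\lambda^\gamma).$$
The free boundary condition says that $a(0^+)=1$. Multiplying these relations over the scales $2^{-i}\lambda$, $i\ge0$, we get $a(\lambda)=1+O(\lambda^\gamma)$. Thus \eqref{ratio} becomes $|u-U|\le C\lambda^{\frac12+\gamma}$ in $\overline{B_\lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{tau}}
Let $X_0\notin\Gamma$ be close to the origin, let $Z$ be a point of $\Gamma$ nearest to $X_0$, and set $d:=|X_0-Z|$. In coordinates in which $Z=0$ and $\nu(Z)=e_n$, the point $X_0/d$ lies on the circle
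$$S:=\{x'=0,\ x_n^2+y^2=1\}.$$
The rescaled functions $\tilde u(X):=d^{-1/2}u(dX)$ and $\tilde\tau(X):=d^{-1}\tau(dX)$ are still related by \eqref{deftau}. In $B_2$ the free boundary of $\tilde u$ lies in $\{|x_n|\le Cd^\alpha\}$, and $|\tilde u-U|\le Cd^\gamma$ by Lemma \ref{exp}. We claim that $\tilde\tau$ extends smoothly to a neighborhood of $S$, where
\begin{equation}\label{C2}
\|\tilde\tau-x_n\|_{C^2}\le Cd^\gamma .
\end{equation}

The arc $S\setminus B_{1/4}(-e_n)$ is at distance at least $c$ from the zero sets of $\tilde u$ and $U$. Near this arc we have $U\ge c$, and $\|\tilde u-U\|_{C^2}\le Cd^\gamma$ by the interior estimates for harmonic functions. Since \eqref{deftau} sends $U$ to $x_n$, the claim holds there.

In $B_{1/2}(-e_n)$ both $\tilde u$ and $U$ are even and vanish on $\{y=0\}$, so they become harmonic after multiplication by $\operatorname{sgn}y$. A smooth function $f$ which vanishes on $\{y=0\}$ equals $y\int_0^1f_y(x,\sigma y)\,d\sigma$. The interior estimates thus give smooth functions $\tilde b$, $b$ with
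$$\tilde u=|y|\,\tilde b,\qquad U=|y|\,b,\qquad\|\tilde b-b\|_{C^2(B_{1/4}(-e_n))}\le Cd^\gamma .$$
By \eqref{U} with $t=x_n$, we have $b=(2r-2x_n)^{-1/2}\ge c$. Now \eqref{deftau} reads
$$\tilde\tau=y^2\tilde b^2-\frac1{4\tilde b^2},\qquad x_n=y^2b^2-\frac1{4b^2},$$
and the claim holds in $B_{1/4}(-e_n)$ as well.

Scaling back, we see that $\tau$ extends smoothly outside $\Gamma$, and by \eqref{C2}
\begin{equation}\label{three}
|\tau(X_0)|\le Cd,\qquad|\nabla\tau(X_0)-\nu(Z)|\le Cd^\gamma,\qquad|D^2\tau(X_0)|\le Cd^{\gamma-1}.
\end{equation}
By the first two bounds, $\tau$ and $\nabla\tau$ extend continuously to $\Gamma$ with values $0$ and $\nu$. As $\Gamma$ is contained in a hyperplane, the extension is $C^1$.

Finally, take $X_1,X_2\notin\Gamma$ near $0$, with nearest points $Z_1,Z_2\in\Gamma$ at distances $d_1,d_2$, and let $\ell:=|X_1-X_2|$. If $\ell\le d_1/2$, the segment from $X_1$ to $X_2$ stays at distance at least $\ell$ from $\Gamma$, and the third bound in \eqref{three} gives
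$$|\nabla\tau(X_1)-\nabla\tau(X_2)|\le C\ell^\gamma.$$
Otherwise $d_1$, $d_2$ and $|Z_1-Z_2|$ are at most $6\ell$, and the same inequality follows from the second bound and $\nu\in C^\alpha$. Hence $\tau\in C^{1,\gamma}$. \qed

\section{Proof of Theorem \ref{tang}}

Set $p:=\nabla v\in C^\gamma(B)$. In this section the constants may depend on $A$, $v$ and the order of the differences. We first show that differences of high order obey the chain rule, up to an error which carries an extra factor $h^\gamma$.

\begin{lem}\label{chain}
Let $j,m\ge1$ and $k=(j+1)m$. At every point $Y$ such that $Y$ and $Y+khe$ belong to $B$,
$$\big|\delta^k\big(A(p)\big)-DA(p)\,\delta^kp\big|\le Ch^\gamma\sum_{i=0}^{k-m}|T^i\delta^mp|+Ch^{(j+1)\gamma}.$$
\end{lem}

\begin{proof}
Fix $Y$, and let $p_0:=p(Y)$ and $q:=p-p_0$. Only the points $Y+ihe$ with $0\le i\le k$ are involved. At these points $|q|\le Ch^\gamma$, so Taylor's formula gives
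$$A(p)=A(p_0)+DA(p_0)\,q+\sum_{2\le|\mu|\le j}\frac{D^\mu A(p_0)}{\mu!}\,q^\mu+O(h^{(j+1)\gamma}).$$
We apply $\delta^k$ and evaluate at $Y$. The first two terms give $DA(p_0)\,\delta^kp$, and the remainder gives $O(h^{(j+1)\gamma})$.

Each monomial $q^\mu$ is a product $f_1\cdots f_l$ of components of $q$, with $2\le l\le j$. By \eqref{leib}, $\delta^k(q^\mu)$ is a sum of $l^k$ terms of the form
$$\prod_{a=1}^lT^{i_a}\delta^{k_a}f_a,\qquad k_1+\dots+k_l=k,\qquad 0\le i_a\le k-k_a.$$
Since $k\ge lm$, some factor has $k_a\ge m$, and this factor is bounded by $C\sum_{i=0}^{k-m}|T^i\delta^mp|$. There is at least one other factor, and each of the others is $O(h^\gamma)$.
\end{proof}

We now prove \eqref{j} by induction on $j$. It holds for $j=1$ because $p\in C^\gamma$. Assume that it holds for some $j$, and set
$$m:=j!,\qquad k:=(j+1)!,\qquad w:=\delta^kv,\qquad E:=\delta^k\big(A(p)\big)-DA(p)\nabla w .$$
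By Lemma \ref{chain} and \eqref{gain}, the induction hypothesis gives
\begin{equation}\label{Ew}
E=O_\omega(h^{(j+1)\gamma}),\qquad w=O_\omega(h^{j\gamma+1}).
\end{equation}
Let $\eta\in C_c^\infty(B)$. Equation \eqref{w} is invariant under translations in $x'$. For small $h$ we may therefore apply $\delta^k$ to it and test the result with $\eta^2w$:
$$\int\omega\,\big(DA(p)\nabla w+E\big)\cdot\nabla(\eta^2w)\,dY=0 .$$
The ellipticity of $DA$ and Young's inequality yield Caccioppoli's inequality
$$\int\eta^2|\nabla w|^2\,\omega\,dY\le C\int\big(\eta^2|E|^2+|\nabla\eta|^2w^2\big)\,\omega\,dY.$$
By \eqref{Ew}, the right-hand side is at most $Ch^{2(j+1)\gamma}$. Since $\eta$ is arbitrary and $\nabla w=\delta^k\nabla v$, this is \eqref{j} for $j+1$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{crit}]
Let $\eta\in C_c^\infty(B'_\rho)$ and $f:=g\eta$. Fix $s\ge1$ and $e$, let $k$ be given by the hypothesis, and set $N:=k+s$. By \eqref{leib},
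$$\delta^Nf=\sum_{l=0}^N\binom Nl\,\delta^lg\;T^l\delta^{N-l}\eta .$$
For small $h$, all terms are supported in a fixed compact subset of $B'_\rho$. If $l\ge k$, then $\delta^lg$ is $O(h^s)$ in $L^2$ on this set. If $l<k$, then $\delta^{N-l}\eta=O(h^s)$ uniformly. Hence $\|\delta^Nf\|_{L^2(\R^{n-1})}\le Ch^s$.

The Fourier multiplier of $\delta$ has modulus $2|\sin(h\,\xi\cdot e/2)|$, which is bounded below when $1\le h|\xi\cdot e|\le2$. Taking $h=2^{-m}$ and using Plancherel's theorem we find, for all large $m$,
$$\int_{\{2^m\le|\xi\cdot e|\le2^{m+1}\}}|\hat f|^2\,d\xi\le C\,4^{-ms}.$$
It follows that $|\xi\cdot e|^{s-1}\hat f\in L^2$. This holds for $e=e_1,\dots,e_{n-1}$ and for every $s$, so $f$ belongs to all the Sobolev spaces $H^s(\R^{n-1})$ and is smooth.
\end{proof}

\end{document}
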